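# Short proofs of the Nowak–Špakula theorems on controlled coarse homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Špakula proved that the fundamental class of every infinite finitely generated group is the boundary of a 1-chain of linear growth. We prove this using only the triangle inequality, one telescoping sum and a convergent subsequence. We also give a short self-contained proof of their second main theorem, which characterizes the vanishing of the fundamental class by a weighted isoperimetric inequality. The same telescoping sum gives Żuk's isoperimetric inequality and extends the first theorem to vertex-transitive graphs.

## 1. Introduction

### Definitions

Let $X$ be the vertex set of a connected graph of bounded degree, with path metric $d$ and base point $e$. Write $|x|=d(e,x)$. A finitely generated group is viewed as its Cayley graph, with edges $\{x,xs\}$ for $s$ in a finite symmetric generating set $S$. Then $|x|$ is the word length.

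These graphs are exactly the quasi-geodesic spaces of bounded geometry considered in [NS]. The definition there asks that any $x,y$ be joined by $n\le d(x,y)$ steps of length at most 1. The triangle inequality then forces $n=d(x,y)$, with every step of length 1.

A *1-chain* is an antisymmetric function $\psi:X\times X\to\mathbb R$ such that, for some $R$, we have $\psi(x,y)=0$ whenever $d(x,y)>R$. Think of $\psi(x,y)$ as a flow from $x$ to $y$. The *boundary* of $\psi$ is the net inflow
$$\partial\psi(y)=\sum_x\psi(x,y).$$
The *arrow* $[x,y]$ is the chain equal to $1$ at $(x,y)$, to $-1$ at $(y,x)$, and to $0$ elsewhere. By antisymmetry, every finite $A\subset X$ satisfies
$$\sum_{y\in A}\partial\psi(y)=\sum_{x\notin A,\ y\in A}\psi(x,y).\tag{1}$$
We write $\partial A$ for the set of endpoints of the edges joining $A$ to $X\setminus A$.

A *control function* is a non-decreasing function $f$ on $[0,\infty)$ with $f(0)=1$ such that, for each $R$, there is $L_R$ with $f(t+R)\le L_Rf(t)$ for all $t\ge 0$. The doubling condition also imposed in [NS] will not be needed.

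The statement "$[X]=0$ in $H_0^f(X)$" means that there are a 1-chain $\psi$ and a constant $K$ with
$$\partial\psi\equiv1,\qquad |\psi(x,y)|\le K f\big(\max(|x|,|y|)\big).$$
For $f(t)=1+t$ one writes $H_0^{\rm lin}(X)$.

### The theorems

The paper [NS] has two main results, and we prove both in full.

**Theorem A** ([NS, Theorem 3.1]). *Let $\Gamma$ be an infinite finitely generated group. Then $[\Gamma]=0$ in $H_0^{\rm lin}(\Gamma)$. More precisely, there is a 1-chain $\psi$ supported on edges with $\partial\psi\equiv1$ and $|\psi(x,y)|\le|x|+|y|$.*

**Theorem B** ([NS, Theorem 4.2]). *For $X$ and $f$ as above, the following are equivalent.*

*(a) There is $C>0$ such that $\#A\le C\sum_{x\in\partial A}f(|x|)$ for every finite $A\subset X$.*

*(b) $[X]=0$ in $H_0^f(X)$.*

The case of constant $f$ in Theorem B is due to Block and Weinberger [BW]. Żuk [Z] proved that (a) holds with linear $f$ in every infinite finitely generated group. Sikorav [Si] proved the counterparts of both theorems for volume forms, using Żuk's theorem for the first.

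### Previous proofs

I know of two proofs of Theorem A.

1. The proof in [NS, §3] starts from Żuk's invariant finitely additive measure on the translates of a bi-infinite geodesic, which is built from an invariant mean on $\mathbb Z$. It chooses a point nearest to $e$ on each geodesic and averages rays into a "spread tail" for each group element. It then bounds the sum of all the tails by partitioning the geodesics according to finite subpaths.
2. One can combine Żuk's inequality, which rests on the same measure, with Theorem B [NS, Remark 4.7].

Seward's translation-like actions of $\mathbb Z$ [Se] do not by themselves give a third proof, since their orbits may be distorted.

Theorem B is proved in [NS] by a co-area argument, a reduction of propagation, duality of weighted Banach spaces and the Hahn–Banach theorem. Okuda and Shioya [OS] recently proved a generalization by network flows. They quote the feasible transshipment theorem, adapt it to undirected graphs, and pass to infinite graphs by contraction and compactness. Manin [M, Theorem 5.1] obtains a related duality theorem from linear programming duality.

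### What is new

The main contribution is the proof of Theorem A in §2. It writes down a chain from one finite geodesic word and computes its boundary in one line. It needs no bi-infinite geodesic, invariant mean, measure, nearest-point projection or tails. It also uses neither Żuk's inequality nor Theorem B.

The idea of averaging over the translates of a geodesic is Żuk's, and that of placing a linearly growing flow on each translate is from [NS]. Telescoping along a word is familiar from the Coulhon–Saloff-Coste inequality [CS]. The new step is to use finite Busemann functions as the coefficients. The growth estimate then becomes the triangle inequality.

The proof of Theorem B in §3 quotes no duality or flow theorem. The underlying flow criterion goes back to Gale [G], and minimizing the violation of the constraints is a standard way to prove such criteria; see the proof of Hoffman's circulation theorem in [Sch, Chapter 11]. I claim no novelty for that idea. Minimizing the *squared* violation lets us vary one edge at a time, so no augmenting paths or auxiliary graphs are needed.

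Both proofs end with the following observation.

**Compactness.** *Let $\psi_n$ be 1-chains supported on edges, with $|\psi_n(x,y)|\le c(x,y)$ for a fixed function $c$. If $\partial\psi_n\to1$ pointwise, then some 1-chain $\psi$ supported on edges has $|\psi|\le c$ and $\partial\psi\equiv1$.*

Indeed, there are countably many edges, so a diagonal subsequence converges on every edge. Each vertex has finite degree, so $\partial$ commutes with this limit.

## 2. Proof of Theorem A

Fix $n\ge1$. Since $\Gamma$ is infinite and balls are finite, there is an element $s_1\cdots s_n$ of length $n$, with $s_i\in S$. Its prefixes $g_i=s_1\cdots s_i$ satisfy $|g_i|=i$. For $0\le i\le n$ put
$$b_i(x)=|xg_i^{-1}|-i .$$
The triangle inequality and the relation $s_i^{-1}g_{i-1}^{-1}=g_i^{-1}$ give, respectively,
$$|b_i(x)|\le|x|,\qquad b_{i-1}(xs_i^{-1})=b_i(x)+1.\tag{2}$$
Define
$$\psi_n=\frac1n\sum_{i=1}^n\ \sum_{x\in\Gamma}b_{i-1}(x)\,[x,xs_i].\tag{3}$$

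For each $i$, an edge $\{x,y\}$ occurs at most once in each direction. Hence $|\psi_n(x,y)|\le|x|+|y|$ by (2).

For each $i$, exactly one arrow leaves $x$ and exactly one enters it, coming from $xs_i^{-1}$. Hence, by (2),
$$\partial\psi_n(x)=\frac1n\sum_{i=1}^n\big(b_i(x)+1-b_{i-1}(x)\big)=1+\frac{b_n(x)-b_0(x)}{n}.\tag{4}$$
So $|\partial\psi_n(x)-1|\le 2|x|/n$, which tends to $0$ for each $x$. Compactness finishes the proof. ∎

**Where the formula comes from.** Substituting $x=ag_{i-1}$ in (3) gives
$$\psi_n=\frac1n\sum_{a\in\Gamma}\sum_{i=1}^n\big(|a|-i+1\big)\,[ag_{i-1},ag_i].$$
A traveller leaves each point $a$ with $|a|$ coins, walks along the geodesic $a,ag_1,\dots,ag_n$, and pays one coin at each new vertex, going into debt if necessary. The balance on leaving $x$ is $d(a,e)-d(a,x)$, which is at most $|x|$ in absolute value. Every vertex receives $n$ payments. Only one journey starts there and only one ends there, so the endpoint errors disappear after dividing by $n$.

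## 3. Proof of Theorem B

**(b) ⇒ (a).** Let $\psi$, $K$ and $R$ be as in the definitions, and let $N$ bound the size of balls of radius $R$. For finite $A$, (1) gives
$$\#A=\sum_{x\notin A,\ y\in A}\psi(x,y).$$
For each nonzero term, a geodesic from $x$ to $y$ has length at most $R$ and contains a point $z\in\partial A$. So $x$ and $y$ lie within distance $R$ of $z$, and the term is at most $Kf(|z|+R)\le KL_Rf(|z|)$. Each $z$ arises from at most $N^2$ pairs. Thus (a) holds with $C=N^2KL_R$.

**(a) ⇒ (b).** Put $c(x,y)=C\big(f(|x|)+f(|y|)\big)$ for adjacent $x,y$, and $c(x,y)=0$ otherwise. Every point of $\partial A$ lies on an edge joining $A$ to its complement, so (a) gives
$$\#A\le \operatorname{cap}(A):=\sum_{x\notin A,\ y\in A}c(x,y)\qquad\text{for all finite }A.\tag{5}$$
By compactness, it suffices to find, for each ball $F$ about $e$, a chain $\psi$ with $|\psi|\le c$ and $\partial\psi=1$ on $F$.

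Define the *deficit* of $\psi$ by $r=1-\partial\psi$ on $F$ and $r=0$ off $F$. Among all chains with $|\psi|\le c$, choose one minimizing $\sum_x r(x)^2$. A minimizer exists because this sum is a continuous function of finitely many edge values, each ranging over a compact interval.

For adjacent $x,y$, adding $t[x,y]$ to $\psi$ changes the sum by $-2t\big(r(y)-r(x)\big)+O(t^2)$. This also holds when $x$ or $y$ lies outside $F$, where $r=0$. So minimality gives
$$r(y)>r(x)\quad\Longrightarrow\quad\psi(x,y)=c(x,y).$$
Thus $\psi$ flows at full capacity into the finite set $P=\{r>0\}$, and at full capacity out of the finite set $Q=\{r<0\}$. By (1) and (5),
$$\sum_{y\in P}r(y)=\#P-\operatorname{cap}(P)\le0,\qquad \sum_{y\in Q}r(y)=\#Q+\operatorname{cap}(Q)\ge0 .$$
Hence $P$ and $Q$ are empty, which says that $\partial\psi=1$ on $F$. ∎

**Remark.** The same argument works with the constant $1$ replaced by any function $h$ with $|h|\le1$, because $|\sum_{y\in A}h(y)|\le\operatorname{cap}(A)$. So under (a) every bounded function is the boundary of an $f$-controlled chain. This recovers [NS, Corollary 4.4].

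## 4. Two by-products

The proofs of Theorems A and B are complete. This section records two further uses of the computation in §2.

**Corollary C** (Żuk's inequality [Z]). *Every finite subset $A$ of an infinite finitely generated group satisfies*
$$\#A\le\sum_{x\in\partial A\setminus A}|x|.$$

*Proof.* By (1), (2) and (3),
$$\sum_{y\in A}\partial\psi_n(y)=\frac1n\sum_{x\in\partial A\setminus A}\ \sum_{i=1}^n\Big(1_A(xs_i)\,b_{i-1}(x)-1_A(xs_i^{-1})\big(b_i(x)+1\big)\Big).$$
In the inner sum, each of $b_0(x),\dots,b_n(x)$ has total coefficient $-1$, $0$ or $1$, and the remaining terms are non-positive. So the inner sum is at most $(n+1)|x|$. By (4), the left side tends to $\#A$ as $n\to\infty$. ∎

Theorem A fails for general graphs of bounded degree [NS, Remark 3.4]. It does hold for vertex-transitive graphs, a statement I have not seen in the literature.

**Theorem D.** *If $X$ is an infinite, connected, locally finite, vertex-transitive graph, then $[X]=0$ in $H_0^{\rm lin}(X)$.*

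*Proof.* With the topology of pointwise convergence, $G=\operatorname{Aut}(X)$ is locally compact and its vertex stabilizers are compact and open (see [W]). Let $\mu$ be a left Haar measure on $G$. The set $\{a\in G: av=x\}$ is a left coset of the stabilizer of $v$. Its measure $m(v)$ is therefore positive, finite and independent of $x$.

Suppose that $m(u)\ne m(v)$ for some adjacent $u,v$. The chain $\int_G[au,av]\,d\mu(a)$ is bounded by $m(u)$, and its boundary is the nonzero constant $m(v)-m(u)$. Dividing by this constant proves the theorem in this case.

Otherwise $m$ is constant, and we scale $\mu$ so that $m\equiv1$. Take a geodesic $v_0,\dots,v_n$ and put
$$\psi_n=\frac1n\sum_{i=1}^n\int_G\big(|av_0|-i+1\big)\,[av_{i-1},av_i]\,d\mu(a),$$
$$b_i(x)=\int_{\{a\,:\,av_i=x\}}\big(|av_0|-i\big)\,d\mu(a).$$
If $av_i=x$, then $d(av_0,x)=i$, and so $\big||av_0|-i\big|\le|x|$. Hence $|b_i(x)|\le|x|$ and $|\psi_n(x,y)|\le|x|+|y|$.

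In the $i$-th integral defining $\psi_n$, the arrows entering $x$ have total weight $b_i(x)+1$, and those leaving $x$ have total weight $b_{i-1}(x)$. So (4) holds again, and compactness finishes the proof. ∎

## References

[BW] J. Block and S. Weinberger, *Aperiodic tilings, positive scalar curvature and amenability of spaces*, J. Amer. Math. Soc. 5 (1992), 907–918.

[CS] T. Coulhon and L. Saloff-Coste, *Isopérimétrie pour les groupes et les variétés*, Rev. Mat. Iberoamericana 9 (1993), 293–314.

[G] D. Gale, *A theorem on flows in networks*, Pacific J. Math. 7 (1957), 1073–1082.

[M] F. Manin, *Volume distortion in homotopy groups*, arXiv:1410.3368.

[NS] P. W. Nowak and J. Špakula, *Controlled coarse homology and isoperimetric inequalities*, J. Topol. 3 (2010), 443–462. Numbering follows arXiv:0809.3286.

[OS] T. Okuda and T. Shioya, *Boundary criterion in measured coarse geometry*, arXiv:2612.10451 (2026).

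[Sch] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Vol. A, Springer, 2003.

[Se] B. Seward, *Burnside's Problem, spanning trees, and tilings*, Geom. Topol. 18 (2014), 179–210; arXiv:1104.1231.

[Si] J.-C. Sikorav, *Growth of a primitive of a differential form*, Bull. Soc. Math. France 129 (2001), 159–168.

[W] W. Woess, *Topological groups and infinite graphs*, Discrete Math. 95 (1991), 373–384.

[Z] A. Żuk, *On an isoperimetric inequality for infinite finitely generated groups*, Topology 39 (2000), 947–956.
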